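\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ca}{\mathrm{C}^*}

\begin{document}

\title[An annihilator criterion and the Hao--Ng isomorphism]{An annihilator criterion for strong covariance and the reduced Hao--Ng isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

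\begin{abstract}
We give a short proof of Paraskevas's theorem that the reduced strong covariant C*-algebra of an arbitrary product system commutes with reduced crossed products by locally compact Hausdorff groups.
We show that an injective representation is strong covariant exactly when certain subspaces of the fibres, defined by orthogonality relations, have zero left annihilator in the subalgebra of trivial degree.
This condition passes to the reduced crossed product by taking matrix coefficients.
The proof needs no crossed products of Hilbert modules, no identification of the induced Fock space, and no prior uniqueness or C*-envelope theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Product systems framework}

Fowler's product systems \cite{Fow02} extend Pimsner's construction \cite{Pim97} from $\mathbb{Z}_+$ to other semigroups.
For a product system $X$ with coefficient algebra $A$ over a unital subsemigroup $P$ of a discrete group $G$, the role of Katsura's Cuntz--Pimsner algebra \cite{Kat04} is played by Sehnem's strong covariant algebra $A\times_XP$ \cite{Seh19}.
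Its reduced version $A\times_{X,\la}P$ was studied by Dor-On, Kakariadis, Katsoulis, Laca and Li \cite{DKKLL22}, and Sehnem \cite{Seh22} identified it with the C*-envelope of the tensor algebra.
Strong covariance is defined by a limit of norms on submodules of the Fock space, and this makes it awkward to verify for a given representation.

\subsection{The reduced Hao--Ng isomorphism problem}

A generalised gauge action $\al$ of a locally compact Hausdorff group $\fH$ produces a new product system $X\rtimes_{\al,\la}\fH$.
The problem is to show that its reduced strong covariant algebra is the reduced crossed product of that of $X$.

For $P=\mathbb{Z}_+$, Hao and Ng \cite{HN08} treated amenable groups.
Further cases were obtained in \cite{BKQR15, Kat17, KR19, KR21}, and Dor-On and Thompson \cite{DT26} treated all groups for non-degenerate correspondences.
Mukohara and Suzuki \cite[Section~6]{MS26} gave a short proof for all correspondences.
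It combines Katsura's uniqueness theorem with the fact that essential invariant ideals stay essential in reduced crossed products.

For other semigroups, partial answers appeared in \cite{DKKLL22, DK20, Kat20}, and Kakariadis and Paraskevas \cite{KP25} settled the case of discrete $\fH$.
The general theorem is due to Paraskevas \cite[Theorem~B]{Par26}, and his is the only proof of it that we know.
He realises the Fock space of $X\rtimes_{\al,\la}\fH$ as a crossed product of Hilbert modules, and represents crossed products faithfully on such modules by means of \cite[Lemma~4.22]{BEW18}.
He then compares the submodules that define strong covariance for the two systems, constructs a normal coaction, and applies Sehnem's uniqueness theorem \cite[Theorem~3.10]{Seh19}.

\subsection{Approach and main results}

We replace the definition of strong covariance by a condition that can be checked inside the algebra of the representation.
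For a representation $t$ of $X$ and $k\in G$, let $\ca(t)_k$ be the closed span of the words of degree $k$ in the generators and their adjoints.
For $r\in P$ and a finite set $F\subseteq G$, put
\[
\Om(r,F):=\bigcup\{gP \mid g\in F,\ r\notin gP\},
\]
\[
X^t_{r,F}:=\{\xi\in X_r \mid \ca(t)_k^*\,t(\xi)=0 \text{ for all } k\in\Om(r,F)\}.
\]

\medskip
\noindent\textbf{Theorem~A.} (Theorem~\ref{T:crit})
{\it An injective representation $t$ of $X$ is strong covariant if and only if, for every finite $F\subseteq G$, the set $\bigcup_{r\in P}t(X^t_{r,F})$ has zero left annihilator in $\ca(t)_e$.}
\medskip

Orthogonality of invariant subspaces survives the passage to a reduced crossed product, and so does the vanishing of an annihilator.
We therefore apply one direction of Theorem~A to $X$ and the other to $X\rtimes_{\al,\la}\fH$.
This gives Paraskevas's theorem in its full generality.

\medskip
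\noindent\textbf{Theorem~B.} (Theorem~\ref{T:HaoNg})
{\it For every product system $X$ over a unital subsemigroup $P$ of a discrete group, and every generalised gauge action $\al$ of a locally compact Hausdorff group $\fH$, there is a canonical $*$-isomorphism
\[
(A\rtimes_{\al,\la}\fH)\times_{X\rtimes_{\al,\la}\fH,\la}P\simeq(A\times_{X,\la}P)\rtimes_{\dot\al,\la}\fH .
\]}

Beyond textbook material, the proof quotes only Exel's description of the reduced C*-algebra of a Fell bundle.
The two facts that we need from \cite{Seh19} are reproved in Lemma~\ref{L:basic}, so degenerate and non-saturated systems need no separate discussion.
The isomorphisms of Fock and tensor algebras in \cite[Theorem~A]{Par26} are not used, but we recover them by the same method in Theorem~\ref{T:Fock}.

Several ideas come from earlier work.
Transporting an essentiality property to the crossed product is the strategy of \cite{MS26}, and Lemma~\ref{L:cross}(iii) is a one-sided form of the fact used there.
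The forward direction of Theorem~A follows Sehnem's method of testing an element against vectors in the fibres; see \cite[Lemma~3.6]{Seh19} and \cite[Section~4]{Seh22}.
The inclusion \eqref{Eq:incl} is the counterpart of the inclusion of submodules in \cite[Lemma~4.2]{Par26}.
Albandik and Meyer \cite{AM15} earlier read Cuntz--Pimsner covariance as a non-degeneracy condition.
What we have not found in the literature is the use of the spaces $X^t_{r,F}$ and the converse direction of Theorem~A.

\subsection{Contents}

Section~\ref{S:prelim} fixes definitions and proves two elementary lemmas.
Theorem~A is proved in Section~\ref{S:crit} and Theorem~B in Section~\ref{S:HaoNg}.
Section~\ref{S:Fock} is a supplement on the Fock and tensor algebras.

\section{Preliminaries}\label{S:prelim}

Square brackets denote closed linear span.
The unit of $G$ is $e$, and $e\in P$.
The letter $F$ always stands for a finite subset of $G$, and these subsets are directed by inclusion.

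\subsection{Reduced crossed products}

Let $\al$ be a point-norm continuous action of $\fH$ on a C*-algebra $\C$ of operators on a Hilbert space $K$.
Fix a left Haar measure, and define operators on $L^2(\fH,K)$ by
\[
(\pi(c)\zeta)(\fg)=\al_{\fg^{-1}}(c)\zeta(\fg),\qquad (U_\fh\zeta)(\fg)=\zeta(\fh^{-1}\fg).
\]
We identify $f\in C_c(\fH,\C)$ with $\int\pi(f(\fh))U_\fh\,d\fh$.
The norm closure of these operators is $\C\rtimes_{\al,\la}\fH$; see \cite[Section~7.2]{Wil07}.
For a closed invariant subspace $V\subseteq\C$, we write $V\rtimes\fH$ for the closure of $C_c(\fH,V)$.

For $\phi\in C_c(\fH)$, let $R_\phi\colon K\to L^2(\fH,K)$ send a vector $u$ to $\phi(\cdot)u$.
The \emph{coefficients} of an operator $d$ on $L^2(\fH,K)$ are the operators $d_{\phi,\psi}:=R_\phi^*dR_\psi$.
By polarisation, $d=0$ as soon as every $d_{\phi,\phi}$ vanishes.
For $f\in C_c(\fH,\C)$ we have
\begin{equation}\label{Eq:coef}
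f_{\phi,\psi}=\iint\overline{\phi(\fg)}\,\psi(\fh^{-1}\fg)\,\al_{\fg^{-1}}(f(\fh))\,d\fh\,d\fg .
\end{equation}

\begin{lemma}\label{L:cross}
Let $V$, $W$ and $V_i$ be closed invariant subspaces of $\C$.
\begin{enumerate}
\item[(i)] The coefficients of every element of $V\rtimes\fH$ lie in $V$.
If $\theta$ is an equivariant complete isometry of $V$ onto an invariant subspace $V'$ of another C*-dynamical system, then $f\mapsto\theta\circ f$ extends to a complete isometry of $V\rtimes\fH$ onto $V'\rtimes\fH$.
\item[(ii)] We have $(V\rtimes\fH)^*=V^*\rtimes\fH$, and
\[
[(V\rtimes\fH)(W\rtimes\fH)]=[VW]\rtimes\fH,\qquad
\Big[\bigcup_i (V_i\rtimes\fH)\Big]=\Big[\bigcup_iV_i\Big]\rtimes\fH .
\]
\item[(iii)] If $d\cdot(V\rtimes\fH)=0$, then $d_{\phi,\psi}V=0$ for all $\phi,\psi\in C_c(\fH)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The norm of $d$ is the supremum of the norms of the matrices $(d_{\phi_i,\phi_j})$ over finite orthonormal families in $C_c(\fH)$, and likewise for matrices of operators.
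Both claims therefore follow from \eqref{Eq:coef}.

(ii) Let $\La:=\{\int\phi(\fh)U_\fh\,d\fh\mid\phi\in C_c(\fH)\}$.
By a partition of unity, the functions $\phi(\cdot)v$ with $v\in V$ span a subspace of $C_c(\fH,V)$ that is dense for the $L^1$-norm and for the $L^2$-norm.
Hence $V\rtimes\fH=[\pi(V)\La]$, which gives the last identity.
The involution maps $C_c(\fH,V)$ onto $C_c(\fH,V^*)$.
This gives the first identity, and with it $[\pi(V)\La]=[\La\pi(V)]$.
Therefore $[\pi(V)\La\pi(W)\La]=[\pi(VW)\La\La]=[VW]\rtimes\fH$.

(iii) Since $\La$ acts non-degenerately, $d\pi(V)=0$.
Fix $v\in V$ and $\psi\in C_c(\fH)$.
For finitely many $v_i\in V$ and $\chi_i\in C_c(\fH)$ we have
\[
\Big\|R_\psi v-\sum_i\pi(v_i)R_{\chi_i}\Big\|^2\le\int\Big\|\psi(\fg)\al_\fg(v)-\sum_i\chi_i(\fg)v_i\Big\|^2d\fg .
\]
The right side can be made arbitrarily small, because $\fg\mapsto\psi(\fg)\al_\fg(v)$ belongs to $C_c(\fH,V)$.
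Hence $dR_\psi v=0$.
\end{proof}

\subsection{Product systems}

As in \cite{KP25, Par26}, a \emph{product system} is a family $X=\{X_p\}_{p\in P}$ of closed subspaces of a C*-algebra such that $A:=X_e$ is a C*-algebra and
\[
X_pX_q\subseteq X_{pq},\qquad X_p^*X_{pq}\subseteq X_q\qquad(p,q\in P).
\]
We put $X_g:=\{0\}$ for $g\in G\setminus P$.
A \emph{representation} $t$ is a family of linear maps from the $X_p$ into a C*-algebra that preserves these two products and is a $*$-homomorphism on $A$.
It is \emph{injective} if it is injective on $A$, and then it is completely isometric on each $X_p$ by the C*-identity.

The \emph{Fock representation} $\la$ acts on the Hilbert $A$-module $\F X=\sum^\oplus_{r\in P}X_r$.
For $\xi\in X_p$ and $\eta\in X_r$ it is given by $\la(\xi)\eta=\xi\eta$.
The vector $\la(\xi)^*\eta$ is $\xi^*\eta$ if $r\in pP$, and is zero otherwise.
This representation is injective, and it generates the \emph{Fock C*-algebra} $\T_\la(X)$.

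Let $\T(X)$ be the universal C*-algebra for representations.
We regard each $X_p$ as a subspace of $\T(X)$, and we use the same letter for a representation $t$ and for the induced map of $\T(X)$ onto the C*-algebra $\ca(t)$ that it generates.
A \emph{word} is a product in $\T(X)$ of elements of the spaces $X_p$ and $X_p^*$.
These letters have degrees $p$ and $p^{-1}$, and degrees multiply.
A \emph{polynomial of degree $g$} is a linear combination of words of degree $g$.
Let $\T(X)_g$ be the closure of the set of such polynomials, and put $\ca(t)_g:=[t(\T(X)_g)]$.
Note that $\ca(t)_e=t(\T(X)_e)$, and that $\la(\T(X)_g)X_r\subseteq X_{gr}$.

There is a conditional expectation $E\colon\T(X)\to\T(X)_e$ that vanishes on $\T(X)_g$ for $g\ne e$.
It is obtained from the representation $X_p\ni\xi\mapsto\xi\otimes u_p\in\T(X)\otimes\ca_\la(G)$ by slicing with the canonical trace.

\subsection{Strong covariant representations}

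Recall that $\Om(r,F)$ is the union of those sets $gP$, $g\in F$, that do not contain $r$.
It increases with $F$, and
\[
\Om(r,F)P=\Om(r,F),\qquad \Om(hr,hF)=h\,\Om(r,F)\quad(h\in G).
\]
The ideal denoted by $I_{r^{-1}(r\vee F)}$ in \cite{Par26, Seh19} is
\[
I_{r,F}:=\{a\in A\mid aX_s=0\text{ whenever }s\in P\text{ and }rs\in\Om(r,F)\},
\]
and it depends only on $r^{-1}F$.
Put $X_{r,F}:=[X_rI_{r,F}]$ and $X_F:=\sum^\oplus_{r\in P}X_{r,F}$.
An element $\xi\in X_r$ lies in $X_{r,F}$ exactly when $\xi^*\xi\in I_{r,F}$, so
\begin{equation}\label{Eq:XF}
X_{r,F}=\{\xi\in X_r\mid\xi X_s=0\text{ whenever }s\in P\text{ and }rs\in\Om(r,F)\}.
\end{equation}
By $A$-linearity, $\la(\T(X)_g)$ maps $X_{r,F}$ into $X_{gr,gF}$.
We thus have C*-seminorms on $\T(X)_e$ given by
\[
\|b\|_F:=\|\la(b)|_{X_F}\|=\sup_{r\in P}\|\la(b)|_{X_{r,F}}\|,\qquad \nu(b):=\lim_F\|b\|_F=\inf_F\|b\|_F .
\]
A representation $t$ is \emph{strong covariant} if it vanishes on $\I:=\{b\mid\nu(b)=0\}$.
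Equivalently, $\|t(b)\|\le\nu(b)$ for all $b\in\T(X)_e$.
The algebra $A\times_XP$ is the quotient of $\T(X)$ by the ideal $\langle\I\rangle$ generated by $\I$, and $A\times_{X,\la}P$ is the reduced C*-algebra of the Fell bundle formed by the images of the $\T(X)_g$.

We use the following result of Exel \cite[Theorem~3.3 and Proposition~3.6]{Exe97}.
If a C*-algebra is topologically graded with conditional expectation $E$, then the reduced C*-algebra of its Fell bundle is its quotient by $\{x\mid E(x^*x)=0\}$, and $E$ descends to a faithful conditional expectation on this quotient.

The next lemma is due to Sehnem \cite[Lemma~3.3 and Proposition~3.5]{Seh19}.
We include her arguments, in a form that covers all product systems in the above sense.

\begin{lemma}\label{L:basic}
The canonical map $j\colon\T(X)\to A\times_{X,\la}P$ satisfies
\begin{equation}\label{Eq:ker}
\ker j=\{x\in\T(X)\mid\nu(E(x^*x))=0\},
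\end{equation}
and there is a faithful conditional expectation $E_\la$ with $E_\la\circ j=j\circ E$.
Moreover, $j$ is an injective strong covariant representation of $X$.
\end{lemma}

\begin{proof}
For $b\in\I$, $c\in\T(X)_g$ and $c'\in\T(X)_{g^{-1}}$ we have $\|cbc'\|_{gF}\le\|c\|\,\|b\|_F\|c'\|$.
Hence $E(\langle\I\rangle)\subseteq\I$.
So $E$ descends to $A\times_XP$, whose unit fibre is $\T(X)_e/\I$, and Exel's result gives \eqref{Eq:ker} and $E_\la$.
Strong covariance holds by construction.

Let $0\ne a\in A$ and fix $F$.
Among the $r\in P$ with $aX_r\ne0$, choose one that lies in $gP$ for as many $g\in F$ as possible.
If $s\in P$ and $rs\in\Om(r,F)$, then $rs$ lies in more of these sets, and so $aX_rX_s\subseteq aX_{rs}=0$.
Thus $aX_r\subseteq X_{r,F}$.
As $a^*aX_r\ne0$, we get $\|a\|_F=\|a^*\|_F\ne0$.
Every $\|\cdot\|_F$ is therefore a C*-norm on $A$.
Hence $\nu(a)=\|a\|$, and $j(a)\ne0$.
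\end{proof}

\section{An annihilator criterion for strong covariance}\label{S:crit}

Fix an injective representation $t$ of $X$.
The closed subspaces
\[
X^t_{r,F}=\{\xi\in X_r \mid \ca(t)_k^*\,t(\xi)=0 \text{ for all } k\in\Om(r,F)\}
\]
decrease as $F$ grows.
Their purpose is that polynomials act on them just as they do in the Fock space.

\begin{lemma}\label{L:test}
The following hold.
\begin{enumerate}
\item[(i)] $X^t_{r,F}\subseteq X_{r,F}$, with equality if $t$ is strong covariant.
\item[(ii)] Let $w$ be a polynomial of degree $h$.
For all sufficiently large $F$, all $r\in P$ and all $\xi\in X^t_{r,F}$, we have
\begin{equation}\label{Eq:test}
t(w)t(\xi)=t(\la(w)\xi)\quad\text{and}\quad\la(w)\xi\in X^t_{hr,hF}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\xi\in X^t_{r,F}$ and $\eta\in X_s$, where $rs\in\Om(r,F)$.
As $t(\xi\eta)\in\ca(t)_{rs}$, we have $t(\xi\eta)^*t(\xi)t(\eta)=0$, and hence $\xi\eta=0$.
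By \eqref{Eq:XF}, $\xi\in X_{r,F}$.

Conversely, let $\xi\in X_{r,F}$, let $w$ be a word of degree $k\in\Om(r,F)$, and put $x:=w^*\xi\in\T(X)$.
The operator $\la(x)$ maps $X_s$ into $X_{k^{-1}rs}$.
This space is zero unless $rs\in kP\subseteq\Om(r,F)$, and in that case $\xi X_s=0$.
So $\la(x)=0$ and $x^*x\in\I$.
If $t$ is strong covariant, then $t(w)^*t(\xi)=0$, as required.

(ii) The second assertion in \eqref{Eq:test} follows from the first.
Indeed, for $k\in\Om(hr,hF)$ we have $h^{-1}k\in\Om(r,F)$ and $\ca(t)_k^*\,t(w)\subseteq\ca(t)_{h^{-1}k}^*$.

For $w\in X_p$, the first assertion is an axiom of representations.
For $w\in X_p^*$, take any $F$ containing $p$.
If $r\in pP$, then it is again an axiom.
If $r\notin pP$, then $p\in\Om(r,F)$ and both sides vanish.
Finally, if \eqref{Eq:test} holds for $w_i$, of degree $h_i$, whenever $F\supseteq F_i$, then it holds for $w_1w_2$ whenever $F\supseteq F_2\cup h_2^{-1}F_1$.
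So it holds for words, and hence for polynomials.
\end{proof}

\begin{theorem}\label{T:crit}
For an injective representation $t$ of $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $t$ is strong covariant;
\item[(ii)] for every finite $F\subseteq G$, the only $c\in\ca(t)_e$ with $c\,t(X^t_{r,F})=0$ for all $r\in P$ is $c=0$.
\end{enumerate}
In that case $\|t(b)\|=\nu(b)$ for all $b\in\T(X)_e$.
\end{theorem}

\begin{proof}
Assume (i).
For $c\in\ca(t)_e$ put
\[
m_F(c):=\sup\{\|c\,t(\xi)\| \mid r\in P,\ \xi\in X^t_{r,F},\ \|\xi\|\le1\}.
\]
If $b$ is a polynomial of degree $e$ and $F$ is large, then Lemma~\ref{L:test} gives the equality in
\[
\|t(b)\|\le\nu(b)\le\|b\|_F=m_F(t(b))\le\|t(b)\| .
\]
Since $m_F$ decreases as $F$ grows, $\|t(b)\|=\nu(b)=m_F(t(b))$ for \emph{every} $F$.
By continuity this holds for all $b\in\T(X)_e$, which proves (ii) and the last assertion.

Assume (ii), and let $b$ be a polynomial of degree $e$.
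For a fixed $F$, the elements $w\in\T(X)_e$ that satisfy \eqref{Eq:test}, with $h=e$, for all $r$ and all $\xi\in X^t_{r,F}$ form a closed subalgebra.
When $F$ is large this subalgebra contains $b$ and $b^*$, and hence $\ca(b)$.
If $w\in\ca(b)$ and $\|w\|_F=0$, then $t(w)t(\xi)=t(\la(w)\xi)=0$ for all $\xi\in X^t_{r,F}\subseteq X_{r,F}$, and so $t(w)=0$ by (ii).
Thus, on $\ca(b)$, the $*$-homomorphism $t$ factors through $w\mapsto\la(w)|_{X_F}$.
It follows that $\|t(b)\|\le\|b\|_F$ for all large $F$, that is, $\|t(b)\|\le\nu(b)$.
By continuity, $t$ is strong covariant.
\end{proof}

\begin{remark}
Let $P=\mathbb{Z}_+$, let $X_n$ be the tensor powers of a correspondence with left action $\varphi$, and take $F=\{1\}$.
Then $X_{0,F}=\ker\varphi$ and $X_{n,F}=X_n$ for $n\ge1$.
If $a\perp\ker\varphi$ and $\varphi(a)$ is compact, then the difference between $t(a)$ and the image of $\varphi(a)$ in $[t(X_1)t(X_1)^*]$ annihilates all these spaces.
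So condition (ii) for this single set $F$ already gives Katsura's covariance relation.
\end{remark}

\section{The reduced Hao--Ng isomorphism}\label{S:HaoNg}

Let $\al$ be a \emph{generalised gauge action}, that is, a point-norm continuous action of $\fH$ on $\T_\la(X)$ that leaves each $\la(X_p)$ invariant.
By Lemma~\ref{L:cross}(ii), the spaces
\[
Y_p:=\la(X_p)\rtimes\fH
\]
form a product system $Y=X\rtimes_{\al,\la}\fH$ with coefficient algebra $A\rtimes_{\al,\la}\fH$.
We write $E$ and $\nu$ also for the expectation and the seminorm associated with $Y$.

Put $\B:=A\times_{X,\la}P$ and $\B_g:=\ca(j)_g$.
The formula $\la(\ga_\fh\xi)=\al_\fh(\la(\xi))$ defines automorphisms $\ga_\fh$ of the product system $X$.
They induce automorphisms of $\T(X)$ that commute with $E$, and isometries of $\F X$ that preserve each $X_F$.
Hence they preserve $\nu$, and by \eqref{Eq:ker} they descend to $\B$.
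This is the \emph{induced action} $\dot\al$.
It satisfies $\dot\al_\fh(j(\xi))=j(\ga_\fh\xi)$, so it is point-norm continuous.

Since $j$ is injective, Lemma~\ref{L:cross}(i) shows that
\[
t(\la\circ f):=j\circ f\qquad(f\in C_c(\fH,X_p))
\]
extends to an isometry of $Y_p$ onto $j(X_p)\rtimes\fH\subseteq\B\rtimes_{\dot\al,\la}\fH$.
The convolution formulas for the operations of $Y$ involve only $\ga$ and the operations of $X$.
Thus $t$ is an injective representation of $Y$.

\begin{theorem}\label{T:HaoNg}
Let $X$ be a product system over a unital subsemigroup $P$ of a discrete group $G$, and let $\al$ be a generalised gauge action of a locally compact Hausdorff group $\fH$.
Then $t$ induces a $*$-isomorphism
\[
(A\rtimes_{\al,\la}\fH)\times_{X\rtimes_{\al,\la}\fH,\la}P\simeq(A\times_{X,\la}P)\rtimes_{\dot\al,\la}\fH .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{L:cross}(ii), we have $\ca(t)_g=\B_g\rtimes\fH$ for all $g\in G$, and $\ca(t)=\B\rtimes_{\dot\al,\la}\fH$.
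It remains to compute the kernel of $t$ on $\T(Y)$.

We first check condition (ii) of Theorem~\ref{T:crit} for $t$.
Fix $F$, and let $V_r:=j(X^j_{r,F})$.
This closed subspace is invariant, because $j(X_r)$ and all the $\B_k$ are.
For $k\in\Om(r,F)$ we have $\B_k^*V_r=0$, and hence $\ca(t)_k^*(V_r\rtimes\fH)=0$ by Lemma~\ref{L:cross}(ii).
Therefore
\begin{equation}\label{Eq:incl}
V_r\rtimes\fH\subseteq t(Y^t_{r,F}).
\end{equation}
Suppose that $d\in\ca(t)_e=\B_e\rtimes\fH$ annihilates $t(Y^t_{r,F})$ for all $r$.
By \eqref{Eq:incl} and Lemma~\ref{L:cross}(i) and (iii), its coefficients lie in $\B_e$ and annihilate every $V_r$.
Theorem~\ref{T:crit}, applied to $j$, shows that they vanish, and so $d=0$.
Now Theorem~\ref{T:crit}, applied to $t$, gives
\[
\|t(b)\|=\nu(b)\qquad(b\in\T(Y)_e).
\]

Next, for $x\in\T(Y)$ and $\phi\in C_c(\fH)$ we have
\[
E_\la\big(t(x)_{\phi,\phi}\big)=t(E(x))_{\phi,\phi}.
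\]
Indeed, it suffices to check this for a word $x$ of degree $g$, and then $t(x)_{\phi,\phi}\in\B_g$.
Since $t(x^*x)_{\phi,\phi}$ is positive and $E_\la$ is faithful, we obtain
\begin{align*}
t(x)=0
&\iff t(x^*x)_{\phi,\phi}=0\text{ for all }\phi\\
&\iff t(E(x^*x))_{\phi,\phi}=0\text{ for all }\phi
\iff\nu(E(x^*x))=0 .
\end{align*}
By \eqref{Eq:ker} applied to $Y$, the map $t$ has the same kernel as the canonical map of $\T(Y)$ onto $(A\rtimes_{\al,\la}\fH)\times_{Y,\la}P$.
\end{proof}

\section{The Fock C*-algebra of the induced product system}\label{S:Fock}

Lemma~\ref{L:cross} also gives \cite[Theorem~A]{Par26}, with the vacuum projection supplying the vectors on which to test.
The \emph{tensor algebra} is $\T_\la(X)^+:=[\bigcup_p\la(X_p)]$.
Its reduced crossed product is defined in \cite{KR19} inside that of its C*-envelope.
By Lemma~\ref{L:cross}(i), we may equally form it inside $\T_\la(X)\rtimes_{\al,\la}\fH$.

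\begin{theorem}\label{T:Fock}
With $X$ and $\al$ as in Theorem~\ref{T:HaoNg}, there is a canonical $*$-isomorphism
$\T_\la(X\rtimes_{\al,\la}\fH)\simeq\T_\la(X)\rtimes_{\al,\la}\fH$.
It maps $\T_\la(X\rtimes_{\al,\la}\fH)^+$ onto $\T_\la(X)^+\rtimes_{\al,\la}\fH$.
\end{theorem}

\begin{proof}
Let $\la^Y$ be the Fock representation of $Y$, and let $\iota\colon\T(Y)\to\T_\la(X)\rtimes_{\al,\la}\fH$ be induced by the inclusions of the $Y_p$.
By Lemma~\ref{L:cross}(ii), $\iota$ is onto and $[\bigcup_pY_p]=\T_\la(X)^+\rtimes\fH$.
So it suffices to prove that $\ker\iota=\ker\la^Y$.

Let $Q$ be the projection of $\F X$ onto $X_e$.
Conjugation by $\ga_\fh$ fixes $Q$ and agrees with $\al_\fh$ on $\T_\la(X)$.
Hence $\al$ extends continuously to $\C:=\ca(\T_\la(X),Q)$, and we work in the regular representation of $\C$.
Put $V_r:=[\la(X_r)Q]$, so that $V_r\rtimes\fH=[Y_r\pi(Q)]$.
The ranges of the operators in $V_r$ span a dense subspace of $X_r$.
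Hence $V_s^*V_r=0$ for $s\ne r$, and $\la(X_p)^*V_r=0$ for $r\notin pP$.
By Lemma~\ref{L:cross}(ii),
\begin{equation}\label{Eq:vac}
\pi(Q)Y_s^*Y_r\pi(Q)=0\quad(s\ne r),\qquad Y_p^*Y_r\pi(Q)=0\quad(r\notin pP).
\end{equation}
Moreover, $\pi(Q)$ commutes with $Y_e$, and $a\mapsto a\pi(Q)$ is isometric on $Y_e$ by Lemma~\ref{L:cross}(i).
The first relation in \eqref{Eq:vac} now shows that $S(\sum_r\eta_r):=\sum_r\eta_r\pi(Q)$ defines a linear isometry on $\F Y$.
We have
\[
\iota(x)S(\eta)=S(\la^Y(x)\eta)\qquad(x\in\T(Y),\ \eta\in\F Y).
\]
This is clear for $x\in Y_p$, it follows from the second relation in \eqref{Eq:vac} for $x\in Y_p^*$, and it passes to products, sums and limits.
Thus $\iota(x)=0$ implies $\la^Y(x)=0$.
Conversely, if $\la^Y(x)=0$, then $\iota(x)$ annihilates every $V_r\rtimes\fH$.
By Lemma~\ref{L:cross}(i) and (iii), its coefficients are elements of $\T_\la(X)$ that vanish on every $X_r$.
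Hence $\iota(x)=0$.
\end{proof}

\end{document}
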